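# A short proof of Lyubich's theorem on the Bernstein problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives an elementary proof of a theorem of Yu. I. Lyubich [7] on populations that reach equilibrium in one generation. The problem of describing such populations goes back to S. N. Bernstein [1]. We use the terminology of [7].

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, let $s(x)=x_1+\dots+x_n$, and let $\Delta=\{x\ge 0:\ s(x)=1\}$. A *stochastic quadratic mapping* $V:\Delta\to\Delta$ has coordinates

$$V_j(x)=\sum_{i,k=1}^n p_{ik,j}\,x_ix_k,\qquad p_{ik,j}=p_{ki,j}\ge 0,\qquad \sum_{j=1}^n p_{ik,j}=1. \tag{1.1}$$

It sends the distribution of $n$ hereditary types among parents to the distribution among their offspring. The mapping is *Bernstein* if $V\circ V=V$.

A linear form $f$ is *invariant* if $f\circ V=f$ on $\Delta$. These forms make up a vector space containing $s$. The mapping is *regular* if each $V_j$ is a linear combination of products of two invariant linear forms. The model example is the Hardy–Weinberg mapping

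$$Vx=(p^2,\ q^2,\ 2pq),\qquad p=x_1+\tfrac12x_3,\quad q=x_2+\tfrac12x_3, \tag{1.2}$$

whose invariant forms $p,q$ are the gene frequencies.

The mapping $V$ is *normal* if it has the following three properties.

1. *Nondegeneracy:* no $V_j$ is identically zero.
2. *External irreducibility:* no two of the $V_j$ are proportional.
3. *Internal irreducibility:* no two variables enter $V$ only through their sum.

It is *ultranormal* if its restriction to each invariant face of $\Delta$, including $\Delta$ itself, is normal. The main result of [7] is that *every ultranormal stochastic Bernstein mapping is regular*. We prove it in the following stronger form.

**Main Theorem.** *Let $V$ be a nondegenerate, externally irreducible stochastic Bernstein mapping. Then each $V_j$ is a product of two invariant linear forms. In particular, all normal, and hence all ultranormal, stochastic Bernstein mappings are regular.*

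Lyubich's proof uses the structure theory of Bernstein algebras, nonnegative projections, a cell complex on the set of equilibria [4], and his classification of normal regular mappings ([5], Chapter 4). It ends with an induction on $n$ involving many cases.

Later J. C. Gutiérrez Fernández [3] completed the solution of the Bernstein problem (see also the account in [8]). As I recall it, that paper works within the theory of Bernstein algebras and settles Lyubich's regularity conjecture without ultranormality. I have not been able to consult its text for a detailed comparison. What is offered as new here is the proof, not the stronger statement.

Our argument needs only unique factorization of polynomials. We follow a generic line until its image under $V$ meets the boundary of $\Delta$. If several coordinates vanish there, they share a factor, which must be an invariant linear form. If only $V_j$ vanishes, then $x_j$ divides $V_j$. A suitable choice of line makes any prescribed coordinate vanish, so every $V_j$ factors. One differentiation of $\sum V_j=s^2$ then shows that the remaining factors are invariant too.

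Two ingredients have earlier sources. Studying the equilibria through the faces of $\Delta$ that they meet is Lyubich's idea [4], [7]. Pulling a factorization back by a retraction is the standard device for showing that a retract of a factorial ring is factorial (cf. [2]). No result of these papers is used below.

Section 2 contains three short lemmas, and Section 3 proves the theorem.

## 2. Linear factors

*From now on $V$ satisfies the hypotheses of the Main Theorem.* Put

$$H=\{x\in\mathbb R^n:\ s(x)=1\},\qquad \Delta^\circ=\{x\in H:\ x_i>0\text{ for all }i\}.$$

Since $\sum V_j=s^2$, formula (1.1) maps $H$ into itself. By nondegeneracy it also maps $\Delta^\circ$ into itself. The set $\Delta^\circ$ is open in $H$, so the polynomial identities $V\circ V=V$ and $f\circ V=f$ (for invariant $f$) hold on all of $H$.

Degree and divisibility will refer to the ring of polynomial functions on the affine space in question. Polynomials of degree at most 1 on $H$ are identified with linear forms on $\mathbb R^n$. Two quadratic forms that agree on $H$ agree everywhere, by homogeneity. In particular, the $V_j$ are nonzero and pairwise nonproportional on $H$.

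Let $M\subset H$ be the affine hull of $V(H)$. Thus *a polynomial of degree at most 1 that is constant on $V(H)$ is constant on $M$*. Let $q_j$ be the restriction of $V_j$ to $M$. Then

$$V_j=q_j\circ V\quad\text{on }H, \tag{2.1}$$

so the $q_j$ are also nonzero and pairwise nonproportional.

**Lemma 2.1.** *Suppose that a nonconstant polynomial $d$ on $M$ divides $q_j$ for all $j$ in a set $S$ with at least two elements. Then $d$ is the restriction of an invariant linear form $f$, and for each $j\in S$ we have $V_j=fg_j$ with $g_j$ an invariant linear form.*

**Proof.** A common divisor of two nonzero, nonproportional polynomials of degree at most 2 has degree at most 1. Hence $\deg d=1$. It follows that $d$ is not constant on $V(H)$, so $f=d\circ V$ is not constant on $H$.

For $j\in S$ write $q_j=d\,a_j$ and put $g_j=a_j\circ V$. By (2.1), $V_j=fg_j$ on $H$. The same remark on common divisors gives $\deg f=1$, and then $\deg g_j\le 1$. Both $f$ and $g_j$ are invariant because $V\circ V=V$. Finally, $f(Vx)=f(x)=d(Vx)$ for $x\in H$. So $f=d$ on $V(H)$, and therefore on $M$. $\square$

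**Lemma 2.2.** *Suppose that $V$ has a fixed point $z\in\Delta$ whose only zero coordinate is $z_j$. Then $V_j=x_j\ell_j$, where $\ell_j$ is a linear form equal to 1 on $M$.*

**Proof.** The equality $\sum_{i,k}p_{ik,j}z_iz_k=z_j=0$ forces $p_{ik,j}=0$ whenever $i\ne j$ and $k\ne j$. Thus $V_j=x_j\ell_j$ for a linear form $\ell_j$. On $H$ we have

$$V_j=V_j\circ V=V_j\cdot(\ell_j\circ V).$$

Cancelling the nonzero polynomial $V_j$ shows that $\ell_j=1$ on $V(H)$, and therefore on $M$. $\square$

The last lemma is the standard fact that a generic line through a given point has no other point in common with a given algebraic set of codimension 2.

**Lemma 2.3.** *Let $a,b$ be coprime polynomials on $M$, and let $c\in M$. There is a nonzero polynomial $r$ on $M$ such that, whenever $r(v)\ne0$ and $t\ne0$, the point $c+t(v-c)$ is not a common zero of $a$ and $b$.*

**Proof.** Choose affine coordinates $\xi$ on $M$ with origin $c$. The polynomials $a(\xi),b(\xi)$ remain coprime in the factorial ring $K=\mathbb R[\xi,t,t^{-1}]$, and the substitution $\xi\mapsto t\xi$ is an automorphism of $K$. Hence $a(t\xi),b(t\xi)$ are coprime in $K$, and so also in its localization $\mathbb R(\xi)[t,t^{-1}]$. The latter is a principal ideal domain. Clearing denominators in Bézout's identity gives

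$$\alpha\cdot a(t\xi)+\beta\cdot b(t\xi)=r(\xi)$$

with $\alpha,\beta\in K$ and $0\ne r\in\mathbb R[\xi]$. This $r$ has the required property. $\square$

## 3. Proof of the Main Theorem

For $n=1$ we have $V_1=s\cdot s$, so let $n\ge2$. We first factor every coordinate.

**Lemma 3.1.** *For each $k$, either $V_k$ is a product of two invariant linear forms, or there is a linear form $\ell_k$ with*

$$V_k=x_k\ell_k,\qquad \ell_k=1\ \text{ on }M,\qquad \ell_k(e_k)>0. \tag{3.1}$$

**Proof.** Put $c=Ve_k\in M$. The set $M\cap\Delta^\circ$ is open in $M$, and it is nonempty because it contains $V(\Delta^\circ)$. Choose a point $v$ in it such that

- $Vv\ne c$;
- no two nonproportional irreducible factors of $q_1\cdots q_n$ vanish together at a point $c+t(v-c)$ with $t\ne0$.

Both conditions hold outside the zero sets of finitely many nonzero polynomials on $M$, so such a $v$ exists. For the first condition, note that $V$ is not constant on $M$, since $q_1,q_2$ are not proportional. For the second, apply Lemma 2.3 to each pair of factors.

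The polynomial curve $t\mapsto V(c+t(v-c))$ lies in $H$ and takes the different values $c$ and $Vv$ at $t=0$ and $t=1$. It is therefore unbounded as $t\to+\infty$. Since $Vv\in\Delta^\circ$, there is a first $\tau>1$ at which the curve reaches the boundary of $\Delta$. Put

$$y=c+\tau(v-c)\in M,\qquad z=Vy\in\Delta,\qquad S=\{j:\ z_j=0\}=\{j:\ q_j(y)=0\}.$$

Then $Vz=z$ and $S\ne\emptyset$. Since $(\tau-1)c=\tau v-y$, every linear form $f$ satisfies

$$f(v)>0\ \text{ and }\ f(y)=0\quad\Longrightarrow\quad f(c)>0. \tag{3.2}$$

**A) Several coordinates vanish** ($|S|\ge2$). By the choice of $v$, just one irreducible factor $d$ of $q_1\cdots q_n$, up to a scalar, vanishes at $y$. So $d$ divides $q_j$ for every $j\in S$. Lemma 2.1 gives invariant linear forms $f,g_j$ with $f(y)=0$ and $V_j=fg_j$ for $j\in S$.

As $V_j>0$ on $\Delta^\circ$, the form $f$ has no zero there. Changing signs if necessary, we may assume that $f>0$ on $\Delta^\circ$, so that $f(e_i)\ge0$ for all $i$. Invariance and (3.2) give

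$$f(e_k)=f(c)>0,\qquad \sum_{i=1}^n z_if(e_i)=f(z)=f(y)=0.$$

All terms of the sum are nonnegative, so $z_k=0$. Hence $k\in S$ and $V_k=fg_k$.

**B) One coordinate vanishes** ($S=\{j\}$). By Lemma 2.2, $V_j=x_j\ell_j$ with $\ell_j=1$ on $M$. Hence $y_j=V_j(y)=0$. Applying (3.2) to the form $x_j$, we obtain

$$0<c_j=V_j(e_k)=\delta_{jk}\,\ell_j(e_k).$$

Thus $j=k$ and (3.1) holds. $\square$

We now finish the proof. Let $T$ be the set of those $j$ for which $V_j$ is not a product of two invariant linear forms. Then (3.1) holds for each index in $T$, and on $\mathbb R^n$ we have

$$s^2=\sum_{j\notin T}f_jg_j+\sum_{j\in T}x_j\ell_j, \tag{3.3}$$

where all $f_j,g_j$ are invariant linear forms. Suppose that $T$ contains an index $k$, and put

$$h=\ell_k-s,\qquad u=\sum_{j\in T}\ell_j(e_k)\,x_j.$$

Differentiating (3.3) with respect to $x_k$ gives

$$h+u=s-\sum_{j\notin T}\bigl(f_j(e_k)\,g_j+g_j(e_k)\,f_j\bigr),$$

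so $h+u$ is invariant. Moreover, by (3.1), for every $i$ we have

$$h(Ve_i)=0,\qquad V_j(e_i)=\delta_{ij}\,\ell_j(e_j)\quad(j\in T). \tag{3.4}$$

Let $i\notin T$. Then $u$ vanishes at both $e_i$ and $Ve_i$, whence

$$h(e_i)=(h+u)(e_i)=(h+u)(Ve_i)=0.$$

Now let $i\in T$. By the equality just proved and (3.4),

$$0=h(Ve_i)=\sum_{j\in T}h(e_j)\,V_j(e_i)=h(e_i)\,\ell_i(e_i).$$

Since $\ell_i(e_i)>0$, again $h(e_i)=0$.

Thus $h=0$, that is, $V_k=x_ks$. But then $x_k$ is invariant, and $V_k$ is a product of two invariant linear forms. This contradicts $k\in T$. So $T$ is empty, and the Main Theorem is proved. $\square$

**Remark 3.2.** The algebra with multiplication $e_ie_k=\sum_jp_{ik,j}e_j$ is called *nuclear* if the products $e_ie_k$ span $\mathbb R^n$. This is equivalent to linear independence of $V_1,\dots,V_n$, which implies nondegeneracy and external irreducibility. So the same proof shows that every nuclear stochastic Bernstein algebra is regular, as conjectured in [5] (Conjecture 5.7.16).
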